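\documentclass[letterpaper,11pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{The Exact Range of Markov Swap Operators\\ in the Stochastic Higher Spin Six Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrov and Saenz showed that, under a restriction on the parameters, exchanging the parameters of two neighboring particles in the stochastic higher spin six vertex model is intertwined with a random move of one particle. We find the necessary and sufficient condition for such a move to exist. It consists of two elementary inequalities and the nonnegativity of one ${}_2\phi_2$ series. The same condition decides whether the two systems can be coupled so that all other particles have identical trajectories.

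We also construct, for every value of the spin, a continuous time Markov process which lowers the spectral parameter of the homogeneous model. This extends the backwards $q$-TASEP intertwining relation and its Lax equation to all spins.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The stochastic higher spin six vertex model of Corwin--Petrov \cite{CP} and Borodin--Petrov \cite{BP} is a Markov chain on particle configurations in $\mathbb Z$ which degenerates to TASEP, $q$-TASEP, and many other solvable systems. Each particle may carry its own speed and spin, and many joint distributions depend on these parameters symmetrically. An early example of such a symmetry is Weber's theorem \cite{Web} that the order of exponential servers in an initially empty tandem does not affect the departures. See Ayyer--Martin \cite{AM} for a version for PushTASEP.

For the step initial configuration, Petrov--Saenz \cite{PS1} and Petrov \cite{Pet} realized a transposition of parameters by a random move of a single particle. Petrov--Saenz \cite{PS} then treated general initial data. They used the cross vertex of the Yang-Baxter equation to build an operator $P$ which moves one particle and satisfies $TP=PT_\sigma$, where $T$ and $T_\sigma$ are the transition operators before and after the transposition. The probabilistic applications in \cite{PS} require $P$ to be Markov. This amounts to the nonnegativity of infinitely many ${}_4\phi_3$ series, for which \cite{PS} gives sufficient conditions.

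In this paper we determine exactly when $P$ is Markov. We also show that outside this range no other random move of the same particle can replace $P$.

\subsection{Two particles with equal spins}

The shape of the answer is already visible for two particles $x_1>x_2$ with speeds $\alpha_0,\alpha_1>0$ and a common spin parameter $\nu\in[0,1)$. Let $g=x_1-x_2-1$ be the gap. In one time step, $x_1$ jumps to the right by one with probability $\frac{\alpha_0}{1+\alpha_0}$. Then $x_2$ does the same with probability $\frac{\alpha_1+\nu q^g}{1+\alpha_1}$ if $x_1$ has jumped, and $\frac{\alpha_1(1-q^g)}{1+\alpha_1}$ if it has not.

Call the speeds \emph{interchangeable} if, for every initial gap, one can exchange $\alpha_0$ with $\alpha_1$ and randomize the starting point of $x_1$ so that the law of the trajectory of $x_2$ is unchanged.

\begin{proposition}\label{prop:intro}
Let $0<q<1$ and $r=\alpha_1/\alpha_0$. There is an open interval $I=I(q,\nu)$ such that the speeds are interchangeable if and only if $r\le1$ and $r\notin I$. This interval is empty for $\nu\le\sqrt q$ and nonempty for $\nu>\frac12(1+\sqrt q)$. When it is nonempty, its endpoints satisfy $q/\nu<r_-<r_+<\nu$ and $r_-r_+=q$.
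\end{proposition}

The conditions of \cite{PS} cover $r\le\min(1,q/\nu)$ and the trivial case $r=1$. In particular, for $\nu>q$ they exclude all nearly equal speeds.

\subsection{Exact range of the intertwining relation}

In the general model (Section \ref{sec:model}) the particles are $x_1>x_2>\cdots$. The particle $x_{i+1}$ has parameters $\alpha_i>0$ and $\nu_i\in[0,1)$, and the transition operator $T$ also depends on $q\in[0,1)$ and $J\in\mathbb Z_{\ge1}$. In the notation of \cite{PS}, $\alpha_i=-u_is_i$ and $\nu_i=s_i^2$. Fix $n\ge1$, let $T_\sigma$ be obtained from $T$ by exchanging $(\alpha_{n-1},\nu_{n-1})$ with $(\alpha_n,\nu_n)$, and put
\begin{equation}\label{eq:rabc}
r=\alpha_n/\alpha_{n-1},\qquad a=\nu_{n-1},\qquad b=\nu_n,\qquad c=ra.
\end{equation}
We write $(x)_k=\prod_{i=0}^{k-1}(1-xq^i)$.

\begin{definition}\label{def:adm}
The triple $(r,a,b)$ is \emph{admissible} if $r\le1$, $c\le b$, and
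\begin{equation}\label{eq:Phi}
\Phi\coloneqq\sum_{k=0}^\infty(-1)^kq^{k(k+1)/2}\,\frac{(c/q)_k\,(b/r)_k}{(q)_k\,(a)_k\,(b)_k}\ge0 .
\end{equation}
At $q=0$ the series is defined by continuity, and equals $\frac{1+c-a-b}{(1-a)(1-b)}$.
\end{definition}

\begin{theorem}\label{thm:main}
For any $q\in[0,1)$, $J\ge1$, and $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] The triple $(r,a,b)$ is admissible.
\item[(ii)] There is a Markov operator $P$ which changes only the coordinate $x_n$ and satisfies $TP=PT_\sigma$.
\item[(iii)] For every configuration $\mathbf x$ there is a random configuration $\mathbf y$, equal to $\mathbf x$ outside the $n$-th coordinate, with the following property. The chain $T$ started from $\mathbf x$ and the chain $T_\sigma$ started from $\mathbf y$ can be coupled so that all particles except the $n$-th one have identical trajectories.
\end{enumerate}
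When these conditions hold, $P$ and the law of $\mathbf y$ are unique, and are given by the weights \eqref{eq:R} below.
\end{theorem}

In (ii), the move of $x_n$ is allowed to depend on the whole configuration. The theorem remains true if (iii) is required only for the left-packed configurations considered in \cite{PS}.

Let us compare this with \cite[Propositions 1.5 and 4.2]{PS}. The range used there \cite[Definition 3.6]{PS} consists of the triples with $r\le1$ and $c\le b$ for which, in addition, $c\le q$, or $c=b$, or $q=0$ and $a+b\le1+c$. Thus Theorem \ref{thm:main} shows that the condition of \cite{PS} is sharp at $q=0$. For $q>0$ it decides all the remaining cases $q<c<b$. Proposition \ref{prop:window} shows that, for fixed $a,b$, the inequality $\Phi\ge0$ removes at most one open interval of values of $c$, and that this interval lies strictly inside $(q,ab)$. The shift relation \cite[Theorem 4.7]{PS} extends to the admissible range as well, with no assumptions on the tails of the parameter sequences (Theorem \ref{thm:shift}).

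Two ingredients of the proof are borrowed. The first is the factorization of the cross vertex into two $q$-Hahn kernels, due to Bosnjak--Mangazeev \cite{BM}; see also Korotkikh \cite{Kor}. It makes nonnegativity evident for $c\ge ab$. The second is the use of Watson's transformation, by which Corwin--Matveev--Petrov \cite{CMP} proved nonnegativity of related weights in the regime $c\le q$. Their argument was adapted by Bufetov--Mucciconi--Petrov \cite{BMP} and in \cite{PS}, and an example in \cite[Remark 3.2]{CMP} shows that some restriction is needed.

The new steps are a reduction of the problem to the diagonal weights, the identification of the worst diagonal weight when $c>q$, and a uniqueness argument which turns a negative weight into an obstruction to any coupling.

\subsection{Intertwining and Lax equation for the homogeneous model}

For the continuous time $q$-TASEP, \cite[Theorem 1.6]{PS} states that $T(t)B(\tau)=B(\tau)T(e^{-\tau}t)$, where $B(\tau)$ is the backwards $q$-TASEP. We extend this to all spins. Let $T_\alpha$ be the transition operator with $\alpha_i\equiv\alpha$ and $\nu_i\equiv\nu$. For $1\le k\le g$, set
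\begin{equation}\label{eq:omega}
\omega(k\mid g)=\frac{1}{1-q^k}\,\frac{(q)_g\,(\nu)_{g-k}}{(q)_{g-k}\,(\nu)_g},\qquad \omega(k\mid\infty)=\frac1{1-q^k}.
\end{equation}
Let $\mathsf B$ be the Markov generator under which each particle $x_n$ jumps
\begin{itemize}
\item to the left by $k$ at rate $n\,\omega(k\mid x_n-x_{n+1}-1)$;
\item to the right by $k$ at rate $n\,\nu^k\,\omega(k\mid x_{n-1}-x_n-1)$, where $x_0=+\infty$.
\end{itemize}

\begin{theorem}\label{thm:flow}
Let $q,\nu\in[0,1)$, $J\ge1$, and $\alpha>0$. On left-packed configurations, $\mathsf B$ generates a nonexplosive Markov semigroup $B(\tau)$, and
\begin{equation}\label{eq:flow}
T_\alpha\,B(\tau)=B(\tau)\,T_{e^{-\tau}\alpha}\quad(\tau\ge0),\qquad\qquad \alpha\,\frac{d}{d\alpha}T_\alpha=[\mathsf B,T_\alpha].
\end{equation}
\end{theorem}

At $\nu=0$ the right jumps disappear and $B(\tau)$ is the backwards $q$-TASEP. The relation of \cite{PS} is then the Poisson limit $\alpha\to0$ of the iterated identity \eqref{eq:flow}. The backward process of \cite{Pet} is also defined for $\nu>0$, but it changes $\nu$ as it runs, whereas $B(\tau)$ preserves the spin.

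The rates \eqref{eq:omega} are those of the $q$-Hahn asymmetric process of Barraquand--Corwin \cite{BC}; see also Frassek \cite{Fra}. Multiplying local Hamiltonians by their position is the boost construction for spin chains, see Thacker \cite{Tha}.

\subsection{Outline}

Section \ref{sec:model} defines the model. Section \ref{sec:cross} determines when the cross vertex weights are nonnegative. Section \ref{sec:intertw} proves Theorem \ref{thm:main}, Proposition \ref{prop:intro}, and the shift relation. Section \ref{sec:hom} proves Theorem \ref{thm:flow}.

\section{Stochastic higher spin six vertex model and exclusion process}\label{sec:model}

Throughout, $0^0=1$ and $q^\infty=0$. Products of Markov operators are written in the order in which they act on measures.

\subsection{The $q$-deformed beta-binomial distribution}

Following Povolotsky \cite{Pov}, for $0\le j\le m\le\infty$ with $j$ finite, let
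\begin{equation*}
\varphi_{\mu,\nu}(j\mid m)=\frac{(\mu)_{m-j}}{(\nu)_m}\,\frac{(q)_m}{(q)_j(q)_{m-j}}\prod_{i=0}^{j-1}(\mu-\nu q^i),
\end{equation*}
and let $\varphi_{\mu,\nu}(j\mid m)=0$ for other $j$. These weights sum to one over $j$. For $m=\infty$ this requires $|\mu|<1$, and then the series converges absolutely. The weights are nonnegative when $0\le\nu\le\mu\le1$ and $\nu<1$. We will use the ratios
\begin{equation}\label{eq:ratios}
\frac{\varphi(j+1\mid m)}{\varphi(j\mid m)}=\frac{(\mu-\nu q^j)(1-q^{m-j})}{(1-\mu q^{m-j-1})(1-q^{j+1})},\qquad
\frac{\varphi(j\mid m+1)}{\varphi(j\mid m)}=\frac{(1-\mu q^{m-j})(1-q^{m+1})}{(1-\nu q^m)(1-q^{m-j+1})}.
\end{equation}

\subsection{Particle system}

Let $\mathscr X$ be the space of all integer sequences $\mathbf x=(x_1>x_2>\cdots)$. Let $\mathscr X_0\subset\mathscr X$ consist of the \emph{left-packed} ones, for which $x_n=-n$ for all large $n$. The gaps are $g_i=x_i-x_{i+1}-1$, with $g_0=\infty$. In the vertex model, $g_i$ is the number of paths at site $i$. Define
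\begin{equation*}
\begin{aligned}
L_{\alpha,\nu}(g,0;0)&=1+\alpha q^g,&\qquad L_{\alpha,\nu}(g,0;1)&=\alpha(1-q^g),\\
L_{\alpha,\nu}(g,1;0)&=1-\nu q^g,& L_{\alpha,\nu}(g,1;1)&=\alpha+\nu q^g.
\end{aligned}
\end{equation*}
In an \emph{elementary step} $S_{\boldsymbol\alpha}$, the particles are updated in the order $x_1,x_2,\ldots$. If $x_i$ has jumped by $h\in\{0,1\}$, then $x_{i+1}$ jumps by $h'\in\{0,1\}$ with probability $L_{\alpha_i,\nu_i}(g_i,h;h')/(1+\alpha_i)$. Here $g_i$ is the gap before the step; for $i=0$ the value of $h$ plays no role. The first $K$ particles form a Markov chain for every $K$, so $S_{\boldsymbol\alpha}$ is defined on all of $\mathscr X$.

By fusion \cite{CP}, \cite[Section 5]{BP}, the transition operator with horizontal spin $J$ is
\begin{equation}\label{eq:fusion}
T=S_{\boldsymbol\alpha}\,S_{q\boldsymbol\alpha}\cdots S_{q^{J-1}\boldsymbol\alpha}.
\end{equation}
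We take \eqref{eq:fusion} as the definition. At $q=0$, all factors after the first are the identity.

\subsection{Two-site operators}

For $i,j\in\{0,1\}$, let $M_{ij}[\alpha,\nu;\alpha',\nu']$ be the matrix indexed by pairs of gaps whose nonzero entries are
\begin{equation*}
(m,g)\longrightarrow(m+i-h,\ g+h-j)\quad\text{with weight}\quad L_{\alpha,\nu}(m,i;h)\,L_{\alpha',\nu'}(g,h;j),\qquad h\in\{0,1\}.
\end{equation*}
After division by $(1+\alpha)(1+\alpha')$, it describes an elementary step of $(g_{n-1},g_n)$ in which $x_{n-1}$ jumps by $i$ and $x_{n+1}$ jumps by $j$. The case $n=1$ corresponds to $m=\infty$.

\section{Yang-Baxter equation and cross vertex weights}\label{sec:cross}

In this section $r>0$, $a,b\in[0,1)$, and $c=ra<1$. The matrix elements below are continuous on this set and in $q\in[0,1)$. It is therefore enough to prove identities between them for generic parameters.

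\subsection{Factorized Yang-Baxter equation}

Let $K^{\leftarrow}$ send $(m,g)$ to $(m+g-j,j)$ with weight $\varphi_{r,b}(j\mid g)$. Let $K^{\rightarrow}$ send $(m,g)$ to $(m-k,g+k)$ with weight $\varphi_{b,c}(k\mid m)$. The \emph{cross vertex weights} are the entries of $R=K^{\leftarrow}K^{\rightarrow}$:
\begin{equation}\label{eq:R}
R(m,g;m',g')=\sum_{j=0}^{\min(g,g')}\varphi_{r,b}(j\mid g)\,\varphi_{b,c}(g'-j\mid m+g-j),\qquad m'+g'=m+g.
\end{equation}
The weights with $m=m'=\infty$ are the limits of these as $m\to\infty$ with $g,g'$ fixed. Every row of $R$ is absolutely summable and has sum one.

The next statement is known \cite{BM}, \cite{Kor}. We include a direct check in our normalization.

\begin{proposition}\label{prop:YBE}
For all $\alpha$ and all $i,j\in\{0,1\}$, including the case $m=\infty$,
\begin{equation}\label{eq:YBE}
M_{ij}[\alpha,a;r\alpha,b]\,R=R\,M_{ij}[r\alpha,b;\alpha,a].
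\end{equation}
\end{proposition}

\begin{proof}
Each entry of \eqref{eq:YBE} is a finite sum whose length is bounded in terms of $g$. So the case $m=\infty$ follows by a limit, and we may assume that $m$ is finite. It suffices to prove that
\begin{align}
M_{ij}[\alpha,a;r\alpha,b]\,K^{\leftarrow}&=K^{\leftarrow}M_{ij}[r\alpha,c;\alpha,b/r],\label{eq:half1}\\
M_{ij}[r\alpha,c;\alpha,b/r]\,K^{\rightarrow}&=K^{\rightarrow}M_{ij}[r\alpha,b;\alpha,a].\label{eq:half2}
\end{align}
Consider the entry from $(m,g)$ to $(m',g')$.

For \eqref{eq:half1}, put $y=\alpha q^m$ if $i=0$, and $y=-aq^m$ if $i=1$. On the left-hand side the first site has weights $1+y$ and $\alpha-y$ for $h=0$ and $h=1$. On the right-hand side, after it receives $k$ paths, they become $1+ryq^k$ and $r(\alpha-yq^k)$. Let $X=q^g$, $Y=q^{g'}$, $\zeta=X/Y$, and $\varphi=\varphi_{r,b}$. The cases $j=0$ and $j=1$ of \eqref{eq:half1} read
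\begin{align*}
&\bigl[(1+y)(1+r\alpha X)-(1+ry\zeta)(1+\alpha Y)\bigr]\varphi(g'\mid g)\\
&\qquad=(\alpha-qy\zeta)(r-bY/q)\,\varphi(g'-1\mid g)-(\alpha-y)(1-bX)\,\varphi(g'\mid g+1),\\[3pt]
&\bigl[(\alpha-y)(r\alpha+bX)-(\alpha-y\zeta)(r\alpha+bY)\bigr]\varphi(g'\mid g)\\
&\qquad=\alpha(1+ry\zeta/q)(1-qY)\,\varphi(g'+1\mid g)-r\alpha(1+y)(1-X)\,\varphi(g'\mid g-1).
\end{align*}
By \eqref{eq:ratios}, both sides of the first identity equal $(1-r\zeta)(y-\alpha Y)\varphi(g'\mid g)$. Both sides of the second equal $-\alpha(1-\zeta)(bY+ry)\varphi(g'\mid g)$. In the boundary case $g'=g+1$, the two terms on the right of the first identity cancel.

For \eqref{eq:half2}, put $\beta=r\alpha$. Let $v=\alpha q^g$ if $j=0$, and $v=-q^g$ if $j=1$. Up to the common factor $\alpha^j$, the second site has weights $1+v$ and $1-bv/\beta$ on the left-hand side. On the right-hand side, after it receives $k$ paths, they become $1+vq^k$ and $1-cvq^k/\beta$. Now let $X=q^m$, $Y=q^{m'}$, $k=m-m'$, $\zeta=q^k$, and $\varphi=\varphi_{b,c}$. The cases $i=0$ and $i=1$ of \eqref{eq:half2} read
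\begin{align*}
&\bigl[(1+\beta X)(1+v)-(1+\beta Y)(1+v\zeta)\bigr]\varphi(k\mid m)\\
&\qquad=(1-qY)(\beta-cv\zeta/q)\,\varphi(k-1\mid m)-(1-X)(\beta-bv)\,\varphi(k-1\mid m-1),\\[3pt]
&\bigl[(\beta+cX)(1-bv/\beta)-(\beta+bY)(1-cv\zeta/\beta)\bigr]\varphi(k\mid m)\\
&\qquad=(1-bY/q)(1+qv\zeta)\,\varphi(k+1\mid m)-(1-cX)(1+v)\,\varphi(k+1\mid m+1).
\end{align*}
By \eqref{eq:ratios}, both sides equal $(1-\zeta)(v-\beta Y)\varphi(k\mid m)$ in the first identity, and $-(b-c\zeta)(v+Y)\varphi(k\mid m)$ in the second. In the boundary case $k=-1$, the two terms on the right of the second identity cancel.
\end{proof}

\subsection{Reduction to the diagonal}

\begin{lemma}\label{lem:diag}
Let $r\le1$ and $c\le b$. If $R(m,g;m,g)\ge0$ for all finite $m,g$, then all entries of $R$ are nonnegative.
\end{lemma}

\begin{proof}
Let $N=m+g=m'+g'+1$, and write $U=R(m,g-1;m',g')$ and $V=R(m-1,g;m',g')$. Entries with a negative index are zero. The case $(i,j)=(0,1)$ of \eqref{eq:YBE}, divided by $\alpha$, is
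\begin{multline*}
r(1+\alpha q^m)(1-q^g)\,U+(r\alpha+bq^g)(1-q^m)\,V\\
=(1+r\alpha q^{m'})(1-q^{g'+1})\,R(m,g;m',g'+1)+r(\alpha+aq^{g'})(1-q^{m'+1})\,R(m,g;m'+1,g').
\end{multline*}
This is a polynomial identity in $\alpha$. Substituting $\alpha=-aq^{g'}$ and $\alpha=-q^{-m'}/r$ gives
\begin{align}
(1-cq^{N-1})(1-q^{g'+1})\,R(m,g;m',g'+1)&=r(1-aq^{m+g'})(1-q^g)\,U+(bq^g-cq^{g'})(1-q^m)\,V,\label{eq:rec1}\\
(1-cq^{N-1})(1-q^{m'+1})\,R(m,g;m'+1,g')&=(q^m-rq^{m'})(1-q^g)\,U+(1-bq^{g+m'})(1-q^m)\,V.\label{eq:rec2}
\end{align}
An off-diagonal entry increases either $g$ or $m$. In the first case it occurs in \eqref{eq:rec1} with $g'\ge g$, so that $bq^g-cq^{g'}\ge0$. In the second case it occurs in \eqref{eq:rec2} with $m'\ge m$, so that $q^m-rq^{m'}\ge0$. Either way, it is a nonnegative combination of entries with total $N-1$. Induction on $N$ proves the claim for finite $m$, and the case $m=\infty$ follows by a limit.
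\end{proof}

\begin{remark}
The recursions \eqref{eq:rec1}--\eqref{eq:rec2} determine $R$ from $R(0,0;0,0)=1$. The cross vertex weights of \cite{PS} satisfy the same Yang-Baxter equation, so they coincide with \eqref{eq:R}. Their parameter $z$ is given by $c=zs_{n-1}s_n$.
\end{remark}

\subsection{Diagonal weights}

Watson's transformation \cite[(III.18)]{GR} states that, for $g\in\mathbb Z_{\ge0}$,
\begin{multline}\label{eq:Watson}
\sum_{k=0}^g\frac{1-Aq^{2k}}{1-A}\,\frac{(A)_k(q^{-g})_k}{(q)_k(Aq^{g+1})_k}\prod_{s=1}^4\frac{(B_s)_k}{(Aq/B_s)_k}\,\Bigl(\frac{A^2q^{g+2}}{B_1B_2B_3B_4}\Bigr)^k\\
=\frac{(Aq)_g\bigl(\frac{Aq}{B_3B_4}\bigr)_g}{\bigl(\frac{Aq}{B_3}\bigr)_g\bigl(\frac{Aq}{B_4}\bigr)_g}\;
{}_4\phi_3\left(\begin{matrix}q^{-g},\ \frac{Aq}{B_1B_2},\ B_3,\ B_4\\[2pt] \frac{Aq}{B_1},\ \frac{Aq}{B_2},\ \frac{B_3B_4q^{-g}}{A}\end{matrix}\,\bigg|\,q,q\right).
\end{multline}
For $k\ge1$, define
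\begin{equation*}
\kappa_k=q^{k^2-1}(1-cq^{2k-1})\,\frac{(c)_{k-1}^2\,(r)_k\prod_{i=0}^{k-1}(b-cq^i)}{r^k\,(q)_k^2\,(a)_k\,(b)_k},\qquad
e_k(m)=\prod_{i=0}^{k-1}\frac{1-q^{m-i}}{1-cq^{m+i}},
\end{equation*}
where $e_k(m)=0$ for $k>m$ and $e_k(\infty)=1$. Then $\sum_k|\kappa_k|<\infty$, $0\le e_k(m)\le1$, and $e_k(m)\to1$ as $m\to\infty$. For $m,g\in\mathbb Z_{\ge0}\cup\{\infty\}$, set
\begin{equation}\label{eq:W}
W_{m,g}=1+(q-c)\sum_{k\ge1}\kappa_k\,e_k(m)\,e_k(g).
\end{equation}
Finally, let
\begin{equation}\label{eq:pg}
p_g=\sum_{k\ge0}\gamma_k\,\chi_k(q^g),\qquad \gamma_k=\frac{q^k(c/q)_k(b/r)_k}{(q)_k(a)_k(b)_k},\qquad \chi_k(x)=\prod_{i=0}^{k-1}(x-q^i).
\end{equation}

\begin{lemma}\label{lem:W}
For $g<\infty$ and $m\le\infty$ we have
\begin{equation}\label{eq:RW}
R(m,g;m,g)=r^g\,\frac{(a)_g(b)_m}{(c)_g(c)_m}\,W_{m,g},\qquad W_{\infty,g}=\frac{(c)_g}{(q)_g}\,p_g .
\end{equation}
Moreover, $p_g\to\Phi$ as $g\to\infty$, and $W_{\infty,\infty}=\frac{(c)_\infty}{(q)_\infty}\Phi$.
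\end{lemma}

\begin{proof}
Let $m$ be finite and $w=b/r$. Put $j=g-l$ in \eqref{eq:R}, and use
$\frac{(w)_{g-l}(q)_g}{(q)_{g-l}}=(w)_g\frac{(q^{-g})_l}{(q^{1-g}/w)_l}(q/w)^l$. This gives
\begin{equation*}
R(m,g;m,g)=r^g\,\frac{(w)_g(b)_m}{(b)_g(c)_m}\;{}_4\phi_3\left(\begin{matrix}q^{-g},\ q^{m+1},\ r,\ c/b\\ q,\ cq^m,\ q^{1-g}/w\end{matrix}\,\bigg|\,q,q\right).
\end{equation*}
Apply \eqref{eq:Watson} with $A=c/q$ and $(B_1,B_2,B_3,B_4)=(c/q,\,q^{-m},\,r,\,c/b)$. Its right-hand side is the ${}_4\phi_3$ above multiplied by $\frac{(c)_g(w)_g}{(a)_g(b)_g}$. Its left-hand side is $W_{m,g}$, because for $k\ge1$
\begin{equation*}
\frac{(c/q)_k^2}{1-c/q}=\frac{(q-c)(c)_{k-1}^2}{q},\qquad \frac{(q^{-m})_k}{(cq^m)_k}=(-1)^kq^{\binom k2-mk}e_k(m).
\end{equation*}
This proves the first formula, and its case $m=\infty$ follows by a limit.

The left-hand side of \eqref{eq:Watson} is symmetric in the $B_s$. Choosing $(B_3,B_4)=(c/q,q^{-m})$ instead, we get
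\begin{equation*}
W_{m,g}=\frac{(c)_g(q^{m+1})_g}{(q)_g(cq^m)_g}\;{}_4\phi_3\left(\begin{matrix}q^{-g},\ w,\ c/q,\ q^{-m}\\ a,\ b,\ q^{-m-g}\end{matrix}\,\bigg|\,q,q\right).
\end{equation*}
As $m\to\infty$ we have $(q^{-m})_k/(q^{-m-g})_k\to q^{gk}$, and $q^{gk}(q^{-g})_k=\chi_k(q^g)$. This proves the second formula. Finally, $|\chi_k(q^g)|\le q^{\binom k2}$ and $\chi_k(q^g)\to(-1)^kq^{\binom k2}$ as $g\to\infty$. The last two claims follow by dominated convergence.
\end{proof}

\subsection{Nonnegativity}

\begin{theorem}\label{thm:pos}
Let $c<1$. The following are equivalent: the triple $(r,a,b)$ is admissible; all entries of $R$ with $m<\infty$ are nonnegative; all entries of $R$ with $m=\infty$ are nonnegative.
\end{theorem}

\begin{proof}
Suppose that the triple is admissible. Since $r\le1$ and $c\le b$, all $\kappa_k$ are nonnegative. If $c\le q$, then $W_{m,g}\ge1$. If $c>q$, then all terms of \eqref{eq:W} after the first are nonpositive, and $0\le e_k\le1$ gives
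\begin{equation*}
W_{m,g}\ge W_{\infty,\infty}=\frac{(c)_\infty}{(q)_\infty}\,\Phi\ge0 .
\end{equation*}
So the diagonal entries are nonnegative. By Lemma \ref{lem:diag}, so are all the others.

The second condition implies the third by a limit. Now assume the third. The entries
\begin{equation*}
R(\infty,1;\infty,0)=\frac{1-r}{1-b}\,\frac{(b)_\infty}{(c)_\infty},\qquad R(\infty,0;\infty,1)=\frac{b-c}{1-q}\,\frac{(b)_\infty}{(c)_\infty}
\end{equation*}
show that $r\le1$ and $c\le b$. By \eqref{eq:RW}, $p_g\ge0$ for all $g$, and hence $\Phi\ge0$.
\end{proof}

\subsection{The forbidden interval}

\begin{proposition}\label{prop:window}
Let $r\le1$ and $c\le b$.
\begin{enumerate}
\item If $c\le q$ or $c\ge ab$, then $\Phi\ge0$.
\item Fix $a,b$ with $ab>q>0$. The set of $c\in(q,ab)$ for which $\Phi<0$ is either empty or an interval $(c_-,c_+)$ with $q<c_-<c_+<ab$ and $c_-c_+=qab$. It is nonempty if $\sqrt{ab}-\sqrt q>\sqrt{(1-a)(1-b)}$.
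\end{enumerate}
\end{proposition}

\begin{proof}
If $c\le q$, then $W_{\infty,\infty}\ge1$. If $c>q$ and $c\ge ab$, then $b\le r\le1$. In this case both $K^{\leftarrow}$ and $K^{\rightarrow}$ are Markov, and Theorem \ref{thm:pos} applies. This proves the first part.

For the second part, put $\lambda=c+qab/c$. Since $b/r=ab/c$, we have
\begin{equation}\label{eq:gamma}
(1-q^{k+1})(1-aq^k)(1-bq^k)\,\gamma_{k+1}=q\,(1-\lambda q^{k-1}+abq^{2k-1})\,\gamma_k .
\end{equation}
Thus $p_g$ and $\Phi$ depend on $c$ only through $\lambda$. We claim that
\begin{equation}\label{eq:three}
(1-aq^g)(1-bq^g)(p_{g+1}-p_g)=q(1-q^g)^2(p_g-p_{g-1})+(\lambda-q-ab)\,q^{2g}p_g,\qquad g\ge0,
\end{equation}
where the term with $p_{-1}$ is absent for $g=0$. This is a form of the recurrence for the continuous dual $q^{-1}$-Hahn polynomials. To check it, let
\begin{equation*}
\mathcal Lf(x)=x^{-2}\bigl[(1-ax)(1-bx)\bigl(f(qx)-f(x)\bigr)-q(1-x)^2\bigl(f(x)-f(x/q)\bigr)\bigr].
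\end{equation*}
The identities $\chi_k(qx)-\chi_k(x)=-(1-q^k)x\chi_{k-1}(x)$ and $(x-1)\chi_{k-1}(x/q)=q^{1-k}\chi_k(x)$ give
\begin{equation*}
\mathcal L\chi_k=(1-q^k)\bigl[(q^{1-k}-ab)\chi_k-q^{1-k}(1-aq^{k-1})(1-bq^{k-1})\chi_{k-1}\bigr].
\end{equation*}
By \eqref{eq:gamma}, the coefficient of $\chi_k$ in $\sum_l\gamma_l\mathcal L\chi_l$ equals $(\lambda-q-ab)\gamma_k$. All sums are finite at $x=q^g$, and \eqref{eq:three} follows.

Suppose that $\Phi\ge0$ at some $c\in(q,ab)$. There $\kappa_k>0$ for all $k$, and $e_1(g)<1$. Hence $W_{\infty,g}>W_{\infty,\infty}\ge0$, and all $p_g$ are positive. In terms of $\rho_g=p_{g+1}/p_g$, equation \eqref{eq:three} becomes
\begin{equation*}
(1-aq^g)(1-bq^g)(\rho_g-1)=q(1-q^g)^2(1-1/\rho_{g-1})+(\lambda-q-ab)q^{2g}.
\end{equation*}
By induction on $g$, increasing $\lambda$ increases every $\rho_g$. So $p_g>0$ and $\Phi\ge0$ for all larger $\lambda$ as well.

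As $c$ runs over $[q,ab]$, the quantity $\lambda$ runs over $[2\sqrt{qab},\,q+ab]$. The function $\Phi$ is continuous in $\lambda$ and equals $1$ at $\lambda=q+ab$. Therefore the set where $\Phi<0$ is either empty or has the form $[2\sqrt{qab},\lambda_*)$ with $\lambda_*<q+ab$. In the latter case, $c_\pm$ are the two roots of $c+qab/c=\lambda_*$. Finally, the last condition of the proposition says that $p_1=1+\frac{\lambda-q-ab}{(1-a)(1-b)}$ is negative at $\lambda=2\sqrt{qab}$.
\end{proof}

\section{Intertwining relations}\label{sec:intertw}

We return to the notation \eqref{eq:rabc}, and write $\alpha=\alpha_{n-1}$.

\subsection{Swap operators}

For $c<1$, let $P^{(n)}$ be the operator on $\mathscr X$ which changes $(g_{n-1},g_n)$ according to $R$ by moving $x_n$, and fixes all other particles. It may have negative entries.

\begin{proposition}\label{prop:swap}
If $c<1$, then $TP^{(n)}=P^{(n)}T_\sigma$.
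\end{proposition}

\begin{proof}
Consider one elementary step. The particles $x_1,\ldots,x_{n-1}$ move in the same way on both sides of the identity. Given the jump $i$ of $x_{n-1}$, the pair $(g_{n-1},g_n)$ and the jump $j$ of $x_{n+1}$ are governed by the two sides of \eqref{eq:YBE}, with the same normalizing factor $(1+\alpha)(1+r\alpha)$. The remaining particles are affected only through $j$. This proves the identity for $S_{\boldsymbol\alpha}$. Since $R$ depends on the speeds only through $r$, the same $P^{(n)}$ works for every factor in \eqref{eq:fusion}.
\end{proof}

\subsection{Uniqueness}

Consider the two sites with no input, that is, with $i=0$ at every step. Let $H(t)$ be the total output up to time $t$, where one unit of time consists of the $J$ elementary steps in \eqref{eq:fusion}. Denote by $\mathbb P_{m,g}$ the law of this chain started from $(m,g)$ with parameters $(\alpha,a),(r\alpha,b)$. Denote by $\mathbb P^\sigma_{m,g}$ the law with these two pairs exchanged.

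A probability measure $\pi$ on the pairs $(m',g')$ with $m'+g'=m+g$ is said to \emph{match} $(m,g)$ if, for each $t$, the variable $H(t)$ has the same law under $\mathbb P_{m,g}$ and under $\sum\pi(m',g')\,\mathbb P^\sigma_{m',g'}$.

We use $q$-moments, as in the duality method of Borodin--Corwin--Sasamoto \cite{BCS} and \cite{CP}. For the current state $(m,g,H)$, let
\begin{equation*}
Z_0=q^H,\qquad Z_1=q^{H+g},\qquad Z_2=q^{H+g+m}.
\end{equation*}
Then $Z_0\ge Z_1\ge Z_2$, and $Z_2$ is constant in time. Take an elementary step with site parameters $(\beta_1,\mu_1)$ and $(\beta_2,\mu_2)$. It multiplies $Z_1$ by $q^h$ and $Z_0$ by $q^j$. Summing over the four values of $(h,j)$, we find that the conditional expectation of $Z_0^kZ_1^l$ after the step is $Z_0^kZ_1^l\,F/\bigl((1+\beta_1)(1+\beta_2)\bigr)$, where
\begin{equation}\label{eq:F}
\begin{split}
F={}&(1+\beta_1q^l)(1+\beta_2q^k)+(1-q^k)(\beta_2-\beta_1\mu_2q^l)\,q^g\\
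&+\beta_1(1-q^l)(1+\beta_2q^k)\,q^m+\beta_1(1-q^k)(\beta_2+\mu_2q^l)\,q^{m+g}.
\end{split}
\end{equation}
Under $\mathbb P^\sigma$ we have $\beta_2-\beta_1\mu_2q^l=\beta_2(1-cq^l)$.

\begin{lemma}\label{lem:c}
If some $\pi$ matches $(m,0)$, where $1\le m\le\infty$, then $c<1$.
\end{lemma}

\begin{proof}
Denote the values after an elementary step by primes. By \eqref{eq:F},
\begin{align*}
\mathbb E[Z_1'-Z_2]&=\frac{1+q\beta_1}{1+\beta_1}\,(Z_1-Z_2),\\
\mathbb E[Z_0'-Z_2]&=\frac{1+q\beta_2}{1+\beta_2}\,(Z_0-Z_2)+\frac{(1-q)(\beta_2-\beta_1\mu_2)}{(1+\beta_1)(1+\beta_2)}\,(Z_1-Z_2).
\end{align*}
Put $\theta=\frac{1+q^J\alpha}{1+\alpha}$. If $c\ge1$, then the last term is nonpositive under $\mathbb P^\sigma$. After $J$ elementary steps we get $\mathbb E^\sigma[Z_0(1)-Z_2]\le\theta(1-q^m)$, for every initial pair with sum $m$.

On the other hand, under $\mathbb P_{m,0}$ there is a positive probability that $H=0$ and $g=1$ at time $1$. Hence
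\begin{equation*}
\mathbb E[Z_0(1)-Z_2]>\mathbb E[Z_1(1)-Z_2]=\theta(1-q^m).
\end{equation*}
So the two laws of $H(1)$ cannot agree.
\end{proof}

\begin{lemma}\label{lem:unique}
If $c<1$ and $\pi$ matches $(m,g)$, then $\pi=R(m,g;\cdot)$.
\end{lemma}

\begin{proof}
Let $N=m+g\le\infty$, and regard $\delta=\pi-R(m,g;\cdot)$ as a finite signed measure in the variable $g'$. It has total mass zero. Iterating \eqref{eq:YBE} and using $R\mathbf 1=\mathbf 1$, we see that the signed mixture $\sum R(m,g;m',g')\,\mathbb P^\sigma_{m',g'}$ also reproduces the law of $H(t)$ under $\mathbb P_{m,g}$. Therefore $\delta$ annihilates the functions $g'\mapsto\mathbb E^\sigma_{m',g'}f(H(t))$ for all $t$ and all bounded $f$.

Let $q>0$. By \eqref{eq:F}, an elementary step acts on homogeneous polynomials in $Z_0,Z_1,Z_2$ and preserves their degree. It never lowers the exponent of $Z_2$. Modulo multiples of $Z_2$, it sends $Z_0^kZ_1^l$ to a combination of $Z_0^kZ_1^l$ and, if $k\ge1$, of $Z_0^{k-1}Z_1^{l+1}$. Both coefficients are positive because $c<1$.

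Consequently, after $Jk\ge k$ elementary steps, the image of $Z_0^k$ contains $Z_1^k$ with a positive coefficient. Initially $(Z_0,Z_1,Z_2)=(1,q^{g'},q^N)$, so $\mathbb E^\sigma_{m',g'}\,q^{kH(k)}$ is a polynomial in $q^{g'}$ of degree exactly $k$. Thus $\delta$ annihilates all polynomials in $q^{g'}$, and $\delta=0$ by the Weierstrass theorem.

Let $q=0$, and put $\eta=\alpha/(1+\alpha)$. Under $\mathbb P^\sigma$, a step produces an output with probability $\eta$ whenever the second site is occupied. If only the first site is occupied, this probability is $\eta\,\frac{r\alpha+c}{1+r\alpha}<\eta$. For finite $k$ with $1\le k\le N$, consider the function
\begin{equation*}
g'\longmapsto \eta^k-\mathbb P^\sigma_{m',g'}\bigl(H(k)=k\bigr).
\end{equation*}
It vanishes for $g'\ge k$. It is positive at $g'=k-1$, because with positive probability the first $k-1$ steps all produce outputs and leave the second site empty. Since $\delta$ annihilates these functions, it vanishes successively at all $g'<N$. Its total mass is zero, so $\delta=0$.
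\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An admissible triple has $c\le b<1$. So (i) implies (ii) with $P=P^{(n)}$, by Theorem \ref{thm:pos} and Proposition \ref{prop:swap}.

Assume (ii). Let $f_0,\ldots,f_t$ be bounded functions which do not depend on $x_n$, viewed as multiplication operators. They commute with $P$, and $P\mathbf 1=\mathbf 1$. Hence
\begin{equation*}
f_0Tf_1\cdots Tf_t\mathbf 1=f_0Tf_1\cdots Tf_tP\mathbf 1=Pf_0T_\sigma f_1\cdots T_\sigma f_t\mathbf 1 .
\end{equation*}
Thus, if $\mathbf y$ has law $P(\mathbf x,\cdot)$, the trajectories of all particles except the $n$-th one have the same joint law in the two chains. Gluing the chains along these trajectories gives (iii).

Assume (iii) for all $\mathbf x\in\mathscr X_0$. Every pair $(m,g)$ occurs as $(g_{n-1},g_n)$ for some such $\mathbf x$, where $m$ is finite if $n\ge2$ and $m=\infty$ if $n=1$. Condition on the event that $x_1,\ldots,x_{n-1}$ do not move up to time $t$. This event has the same positive probability in both chains, and is independent of $\mathbf y$. Given this event, the displacement of $x_{n+1}$ is the variable $H(t)$ of the two-site chain. Therefore the law of the corresponding pair of gaps of $\mathbf y$ matches $(m,g)$.

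Lemma \ref{lem:c} now gives $c<1$. By Lemma \ref{lem:unique}, $R(m,g;\cdot)$ is a probability measure for every such pair $(m,g)$. Theorem \ref{thm:pos} yields (i). The same application of Lemma \ref{lem:unique}, for any $\mathbf x\in\mathscr X$, proves uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intro}]
For $n=1$, the necessity argument above uses only the law of $x_2$. So the speeds are interchangeable exactly when $(r,\nu,\nu)$ is admissible. It remains to apply Proposition \ref{prop:window} with $a=b=\nu$ and $c=r\nu$.
\end{proof}

\begin{remark}
The rewriting history couplings of \cite[Theorem 7.9]{PS} use the restriction on $(r,a,b)$ only through the nonnegativity of $R$. They are therefore available for all admissible triples. By Theorem \ref{thm:main}, they cannot be defined for all initial data for any other triple.
\end{remark}

\subsection{Shift operator}

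Let $T_{\mathsf{sh}}$ be the transition operator in which $(\alpha_i,\nu_i)$ is replaced by $(\alpha_{i+1},\nu_{i+1})$ for all $i\ge0$. Let $P^{(0,n)}$ be the operator $P^{(n)}$ built from the triple $(\alpha_n/\alpha_0,\nu_0,\nu_n)$.

\begin{theorem}\label{thm:shift}
If $(\alpha_n/\alpha_0,\nu_0,\nu_n)$ is admissible for all $n\ge1$, then $B=P^{(0,1)}P^{(0,2)}\cdots$ is a Markov operator on $\mathscr X$, and $TB=BT_{\mathsf{sh}}$.
\end{theorem}

\begin{proof}
Each particle is moved by only one factor, so $B$ is well defined. Let $B_K$ be the product of the first $K$ factors. By Proposition \ref{prop:swap}, $TB_K=B_KT_K$, where $T_K$ has the parameters in the order $1,\ldots,K,0,K+1,\ldots$. If a bounded function $f$ depends only on $x_1,\ldots,x_K$, then so does $T_Kf=T_{\mathsf{sh}}f$. Hence
$TBf=TB_Kf=B_KT_{\mathsf{sh}}f=BT_{\mathsf{sh}}f$.
\end{proof}

\section{Application to the homogeneous model}\label{sec:hom}

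In \cite{PS}, the backwards $q$-TASEP is obtained from shift operators with speeds $\alpha_n=\alpha r^n$ as $r\to1$. When the interval $I$ of Proposition \ref{prop:intro} is nonempty, the ratios $r^n$ enter it for $r$ close to $1$, so some factors of the shift operator are not Markov. We work with generators instead.

All matrices in this section are indexed by $\mathscr X_0$. This space is preserved by $T_\alpha$, because within a packed block each particle follows the one ahead with probability bounded away from $1$. Let $\ell(\mathbf x)$ be the number of indices $n$ with $x_n>-n$. We use two finiteness properties.
\begin{itemize}
\item Each column of $T_\alpha$ has finite support, since particles move only to the right.
\item Each column of $\mathsf B$ is bounded. Indeed, $\omega\le C\coloneqq\frac1{(1-q)(\nu)_\infty}$, and a jump into or out of $\mathbf x$ can only be made by a particle with index $n\le\ell(\mathbf x)+1$.
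\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
\emph{Nonexplosion.} The total jump rate out of each state is finite. Let $V(\mathbf x)=x_1+2+\ell(\mathbf x)\ge1$. The sublevel sets of $V$ are finite, and left jumps do not increase $V$. The particle $x_1$ jumps to the right by $k$ at rate at most $C\nu^k$. The quantity $\ell$ can increase only by one, through a jump of $x_{\ell+1}$, and this happens at rate at most $C(\ell+1)/(1-\nu)$. Hence $\mathsf BV\le C'V$ for a constant $C'$, and the chain does not explode.

\smallskip
\emph{Lax equation.} Take $a=b=\nu$ and $r=e^{-\varepsilon}$. At $\varepsilon=0$, both $K^{\leftarrow}$ and $K^{\rightarrow}$ are the identity. For $k\ge1$ we have $(r)_k=\varepsilon(q)_{k-1}+O(\varepsilon^2)$, and so
\begin{equation*}
\varphi_{r,\nu}(g-k\mid g)=\varepsilon\,\omega(k\mid g)+O(\varepsilon^2),\qquad
\varphi_{\nu,r\nu}(k\mid m)=\varepsilon\,\nu^k\omega(k\mid m)+O(\varepsilon^2).
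\end{equation*}
The rows sum to one, with uniformly geometric tails when $m=\infty$. Therefore $\mathsf h_n\coloneqq\frac{d}{d\varepsilon}P^{(n)}\big|_{\varepsilon=0}$ is a Markov generator, and $\mathsf B=\sum_{n\ge1}n\,\mathsf h_n$.

Each matrix element of the inhomogeneous operator $T$ is a rational function of finitely many $\alpha_i$. Let $\partial_i=\alpha_i\,\partial/\partial\alpha_i$, evaluated at the homogeneous point. Apply Proposition \ref{prop:swap} with $\alpha_n=e^{-\varepsilon}\alpha$ and all other speeds equal to $\alpha$. Each entry of that identity is a finite sum, and differentiating at $\varepsilon=0$ gives
\begin{equation*}
\mathsf h_nT_\alpha-T_\alpha\mathsf h_n=\partial_{n-1}T-\partial_nT .
\end{equation*}
For a fixed entry, all four terms vanish when $n$ is large. Multiplying by $n$ and summing over $n\ge1$, we obtain
\begin{equation*}
[\mathsf B,T_\alpha]=\sum_{i\ge0}\partial_iT=\alpha\,\frac{d}{d\alpha}T_\alpha .
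\end{equation*}

\smallskip
\emph{Intertwining.} Fix $\mathbf x\in\mathscr X_0$, and let $\mu_\tau=\delta_{\mathbf x}B(\tau)T_{e^{-\tau}\alpha}$. Each $\mu_\tau(\mathbf z)$ is a finite sum, which can be differentiated term by term. The forward equation for $B(\tau)$ and the Lax equation give
\begin{equation*}
\frac{d}{d\tau}\mu_\tau=\delta_{\mathbf x}B(\tau)\bigl(\mathsf B\,T_{e^{-\tau}\alpha}-[\mathsf B,T_{e^{-\tau}\alpha}]\bigr)=\mu_\tau\mathsf B .
\end{equation*}
The sums here converge absolutely by the two finiteness properties. Thus $\mu_\tau$ is a nonnegative solution of the forward equation with $\mu_0=\delta_{\mathbf x}T_\alpha$. Any such solution dominates the minimal one, which is $\mu_0B(\tau)$; see \cite[Section 2.8]{Nor}. Both are probability measures, so they are equal. This is the first identity in \eqref{eq:flow}.
\end{proof}

\begin{thebibliography}{BMP21}

\bibitem[AM23]{AM} A. Ayyer and J. B. Martin, \emph{The inhomogeneous multispecies PushTASEP: Dynamics and symmetry}, arXiv:2310.09740.

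\bibitem[BC16]{BC} G. Barraquand and I. Corwin, \emph{The $q$-Hahn asymmetric exclusion process}, Ann. Appl. Probab. 26 (2016). arXiv:1501.03445.

\bibitem[BCS14]{BCS} A. Borodin, I. Corwin, and T. Sasamoto, \emph{From duality to determinants for $q$-TASEP and ASEP}, Ann. Probab. 42 (2014).

\bibitem[BM16]{BM} G. Bosnjak and V. Mangazeev, \emph{Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$}, J. Phys. A 49 (2016). arXiv:1607.07968.

\bibitem[BMP21]{BMP} A. Bufetov, M. Mucciconi, and L. Petrov, \emph{Yang-Baxter random fields and stochastic vertex models}, Adv. Math. 388 (2021). arXiv:1905.06815.

\bibitem[BP18]{BP} A. Borodin and L. Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. 24 (2018).

\bibitem[CMP21]{CMP} I. Corwin, K. Matveev, and L. Petrov, \emph{The $q$-Hahn PushTASEP}, Int. Math. Res. Not. (2021). arXiv:1811.06475.

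\bibitem[CP16]{CP} I. Corwin and L. Petrov, \emph{Stochastic higher spin vertex models on the line}, Comm. Math. Phys. 343 (2016). arXiv:1502.07374.

\bibitem[Fra19]{Fra} R. Frassek, \emph{The non-compact XXZ spin chain as stochastic particle process}, arXiv:1904.02191.

\bibitem[GR04]{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Kor22]{Kor} S. Korotkikh, \emph{Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials}, arXiv:2204.06166.

\bibitem[Nor97]{Nor} J. R. Norris, \emph{Markov chains}, Cambridge University Press, 1997.

\bibitem[Pet21]{Pet} L. Petrov, \emph{Parameter permutation symmetry in particle systems and random polymers}, SIGMA 17 (2021), 021. arXiv:1912.06067.

\bibitem[Pov13]{Pov} A. Povolotsky, \emph{On the integrability of zero-range chipping models with factorized steady states}, J. Phys. A 46 (2013).

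\bibitem[PS22a]{PS1} L. Petrov and A. Saenz, \emph{Mapping TASEP back in time}, Probab. Theory Related Fields 182 (2022), 481--530. arXiv:1907.09155.

\bibitem[PS22b]{PS} L. Petrov and A. Saenz, \emph{Rewriting history in integrable stochastic particle systems}, arXiv:2212.01643. Statement numbers refer to the arXiv version.

\bibitem[Tha86]{Tha} H. B. Thacker, \emph{Corner transfer matrices and Lorentz invariance on a lattice}, Physica D 18 (1986).

\bibitem[Web79]{Web} R. R. Weber, \emph{The interchangeability of $\cdot/M/1$ queues in series}, J. Appl. Probab. 16 (1979).

\end{thebibliography}

\end{document}
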